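\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[english]{babel}
\usepackage[a4paper,left=2.6cm,right=2.6cm,top=2.2cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black,urlcolor=blue!55!black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\imb}{imb}

\begin{document}

\title{Second neighborhoods on average}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
    Seymour's Second Neighborhood Conjecture, now a theorem, provides one vertex whose second outdegree is at least its outdegree.
    We describe how this inequality can fail on average: the whole deficit is carried by a partial order whose up-sets have small out-boundary and whose down-sets have small in-boundary.
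    The same method proves an inequality conjectured by Thomassé for all tournaments.
    It also proves this inequality, and conjectures of Seymour--Jackson and Thomassé--Král', for the oriented graphs that avoid one explicit kind of subgraph.
    Finally, we disprove a conjecture of DeVos which would have implied the triangle case of the Caccetta--Häggkvist conjecture.
\end{abstract}

\section{Introduction}

Let $G$ be an oriented graph\footnote{All graphs are finite. Oriented means that directed cycles of length one or two are forbidden.} with vertex set $V$, with $n$ vertices and $e(G)$ arcs.
We write $d^+(v)$ and $d^-(v)$ for the outdegree and the indegree of $v$, and $d^{++}(v)$ for the number of vertices at distance exactly two from $v$.
Seymour conjectured that some vertex satisfies $d^{++}(v)\geq d^+(v)$.
Fisher~\cite{F96} settled the case of tournaments, and OpenAI~\cite{OAI26} recently proved the conjecture.
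Bourneuf, Charbit, Coulomb and Thomassé~\cite{BCCT26} then found a short proof, and Chang, Feng and Zhao~\cite{CFZ26} extended the theorem to pairs of relations.

Much of the interest in this theorem comes from the conjecture of Caccetta and Häggkvist~\cite{CH78}, whose best known case states that minimum outdegree $n/3$ forces a directed triangle.
Without directed triangles, we have $d^+(v)+d^{++}(v)+d^-(v)<n$ for every $v$.
One vertex with $d^{++}(v)\geq d^+(v)$ yields no contradiction, as its indegree may be small.
Indegrees are only known on average, so one would like to have
\[
    \sum_{v\in V}d^{++}(v)\geq\sum_{v\in V}d^+(v).
    \tag{$\ast$}
\]
Transitive tournaments show that $(\ast)$ is false in general.

Sullivan's survey~\cite[Section~6]{S06} records several conjectured substitutes.
Seymour and Jackson conjectured that $(\ast)$ holds when $G$ is Eulerian\footnote{Here this only means that $d^+(v)=d^-(v)$ for all $v$.}.
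A consequence, conjectured by Thomassé and Král', would be that Eulerian oriented graphs with at least $n^2/3$ arcs contain a directed triangle.
More generally, Thomassé conjectured that $(\ast)$ always holds up to the error term
\[
    \imb(G)=\sum_{v\in V}|d^+(v)-d^-(v)|-|\{v:d^+(v)>d^-(v)\}|,
\]
which is exact for transitive tournaments.
DeVos proposed to change the average instead, following Fisher's proof.
Let $N^{--}(v)$ be the set of vertices from which $v$ is at distance exactly two.
He conjectured that every oriented graph without directed triangles has a probability distribution $p$ on its vertices such that
\[
    p(N^+(v))\geq p(N^-(v))
    \quad\text{and}\quad
    p(N^{--}(v))\geq p(N^-(v))
    \qquad\text{for every $v\in V$.}
    \tag{$\ast\ast$}
\]
Summing over $v$ shows that, under $p$, both $d^-$ and $d^{++}$ have expectation at least that of $d^+$.
Hence $(\ast\ast)$ would imply the triangle case of the Caccetta--Häggkvist conjecture.

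We do not prove the Caccetta--Häggkvist conjecture.
We identify the structure responsible for the failure of $(\ast)$, prove the first three conjectures above under an additional hypothesis, and refute the fourth.

\paragraph{Results.}
For $X\subseteq V$, let $X^+$ and $X^-$ be the closed out- and in-neighborhoods of $X$.
Put $\partial^\pm X=X^\pm\setminus X$ and $b^\pm(X)=|\partial^\pm X|$.
A set $X$ containing $v$ is \emph{out-contracting at $v$} if $b^+(X)<b^+(X')$ whenever $v\in X'\subsetneq X$.
Such a set is either $\{v\}$ or satisfies $b^+(X)<d^+(v)$.
\emph{In-contracting} sets are defined in the same way with $b^-$.

\begin{theorem}\label{thm:order}
    Every oriented graph has a partial order $\preceq$ on its vertices with the following properties, where $U_v=\{u:v\preceq u\}$ and $D_v=\{u:u\preceq v\}$.
    No arc goes from a vertex to a smaller one, every $U_v$ is out-contracting at $v$, every $D_v$ is in-contracting at $v$, and
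    \[
        \sum_{v\in V}d^{++}(v)\geq\max\Bigl\{\sum_{v\in V}b^+(U_v),\ \sum_{v\in V}b^-(D_v)\Bigr\}.
    \]
\end{theorem}

When the order is trivial, this is $(\ast)$.
So $(\ast)$ can only fail because of a transitive relation which contracts in both directions at once, much as small sumsets in an abelian group are caused by a subgroup.
In particular, any counterexample to the triangle case of the Caccetta--Häggkvist conjecture carries a nontrivial order of this kind.
The closest earlier result is the residual inequality of~\cite[Theorem~1]{BCCT26}, which also compares sums of out-boundaries.
There, the relation need not be transitive, and nothing is asserted about in-boundaries.

Call a nonempty oriented graph \emph{blocked} if, for each of its vertices $v$, all directed cycles through $v$ can be met by fewer than $d^+(v)$ other vertices.
By Menger's theorem, this means that no vertex $v$ lies on $d^+(v)$ directed cycles that are disjoint apart from $v$.

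\begin{theorem}\label{thm:thomasse}
    Let $G$ be an oriented graph.
    Suppose that $G$ is a tournament, or that no proper induced subgraph of $G$ or of its reverse is blocked.
    Then
    \[
        \sum_{v\in V}d^{++}(v)\geq\sum_{v\in V}d^+(v)-\imb(G).
    \]
    In particular, $(\ast)$ holds if $G$ is moreover Eulerian.
\end{theorem}

For a tournament, this says that at most $\imb(G)$ arcs lie in no directed triangle.
For the Thomassé--Král' conjecture, only blocked graphs inside a neighborhood matter.

\begin{theorem}\label{thm:triangle}
    Let $G$ be an oriented graph without directed triangles.
    Suppose that, both in $G$ and in its reverse, no subset of an out-neighborhood $N^+(v)$ induces a blocked graph.
    Then $3e(G)\leq n(n-1)+\imb(G)$.
    In particular, $e(G)\leq n(n-1)/3$ if $G$ is Eulerian.
\end{theorem}

Blocked graphs exist, as Thomassen~\cite{T85} showed, so the three conjectures remain open in general.
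For a small example, take sets $A_1,A_2$ of size six and $B_1,B_2$ of size two.
Add all arcs from $A_i$ to $B_i$, and let the two vertices of $B_i$ dominate complementary halves of $A_{3-i}$.
Each vertex of $A_i$ has outdegree two and indegree one, while each vertex of $B_i$ has outdegree three and all its cycles meet $B_{3-i}$.

Our last result shows that no choice of $p$ can control both $d^{++}$ and $d^-$.

\begin{theorem}\label{thm:devos}
    For every $g\geq4$, there is an oriented graph with no directed cycle of length less than $g$ in which every vertex satisfies $d^{++}(v)+d^-(v)<2d^+(v)$.
    Consequently, DeVos's conjecture is false.
\end{theorem}

\paragraph{Proof overview.}
Inequality $(\ast)$ says that at least $2e(G)$ ordered pairs are at distance one or two.
Let $M$ be a generic matrix supported on the arcs and the diagonal.
If $P$ and $Q$ are supported on the arcs, then $PM-MQ$ is supported on the pairs at distance one or two.
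Thus $(\ast)$ holds whenever the map $(P,Q)\mapsto PM-MQ$ is injective.

This map often has a kernel, but most of the kernel is harmless.
As $G$ is oriented, each kernel element defines a linear form vanishing on the image.
If this form is nonzero, the dimension lost in the kernel is regained in the cokernel.
What remains is a space $\mathcal N$ of matrices.
Genericity forces the rows of these matrices to have out-contracting supports and their columns to have in-contracting supports.
The order in Theorem~\ref{thm:order} is the transitive closure of the support of $\mathcal N$.

For Theorems~\ref{thm:thomasse} and~\ref{thm:triangle}, we bound $\dim\mathcal N$ by setting rows and columns to zero one at a time.
Each step should cost no more than the imbalance of the vertex concerned.
To find such a vertex, we look inside a set of minimum boundary.
This succeeds unless the set induces a blocked graph.

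Linear algebra was brought to the problem in~\cite{OAI26}, and generic matrices together with a trace pairing are the main tools of~\cite{CFZ26}.
Both papers work in a minimal counterexample, whereas our graph is arbitrary.
The use of sets of minimum boundary is in the spirit of Hamidoune's method of atoms~\cite{H81}.

\section{Proofs}

Fix an oriented graph $G$, and a set $F$ of ordered pairs of distinct vertices which contains every pair $(u,v)$ such that $v$ is at distance one or two from $u$.
All matrices are real and indexed by $V\times V$.
Let $\mathcal G$ and $\mathcal F$ be the spaces of matrices supported on the arcs of $G$ and on $F$, respectively.
Since $G$ is oriented,
\begin{equation}\label{eq:trace}
    \tr(PQ)=0\qquad\text{for all $P,Q\in\mathcal G$.}
\end{equation}

Let $M$ be a matrix whose entries $M_{uv}$ with $v\in N^+[u]$ are algebraically independent over $\mathbb Q$, and whose other entries are zero.
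If there is a bijection $f\colon A\to B$ with $f(u)\in N^+[u]$ for all $u\in A$, then the submatrix of $M$ with rows $A$ and columns $B$ is invertible, because its determinant is a nonzero integer polynomial in these entries.
In particular, $M$ is invertible.
Define
\[
    \mathcal N=\{Z:\ MZ\in\mathcal G,\ ZM\in\mathcal G,\text{ and $Z_{uv}=0$ whenever $(v,u)\in F$}\}.
\]
Reversing $G$ and $F$ and transposing all matrices preserves this setting.
Every statement about rows therefore has a counterpart for columns.

\begin{lemma}\label{lem:kernel}
    We have $\dim\mathcal N\geq 2e(G)-|F|$, and every matrix in $\mathcal N$ has zero diagonal.
\end{lemma}

\begin{proof}
    The map $(P,Q)\mapsto PM-MQ$ sends $\mathcal G\times\mathcal G$ into $\mathcal F$.
    Let $\mathcal I$ be its image.
    Through $Z=M^{-1}P=QM^{-1}$, its kernel is isomorphic to $\mathcal K=\{Z:MZ\in\mathcal G,\ ZM\in\mathcal G\}$.
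    Hence $\dim\mathcal K=2e(G)-\dim\mathcal I$.
    For $Z\in\mathcal K$ and $P,Q\in\mathcal G$, equation~\eqref{eq:trace} gives
    \[
        \tr\bigl(Z(PM-MQ)\bigr)=\tr\bigl((MZ)P\bigr)-\tr\bigl((ZM)Q\bigr)=0.
    \]
    So $Z\mapsto\tr(Z\,\cdot\,)$ is a linear map from $\mathcal K$ to the dual of $\mathcal F/\mathcal I$, which has dimension $|F|-\dim\mathcal I$.
    The kernel of this map is $\mathcal N$, and the bound follows.

    If $Z\in\mathcal N$, then $Z_{uv}=0$ for every arc $v\to u$.
    Thus $0=(MZ)_{vv}=M_{vv}Z_{vv}$.
\end{proof}

The \emph{support} of a subspace $\mathcal Z\subseteq\mathcal N$ is the reflexive relation formed by the pairs $(u,v)$ such that $u=v$ or $Z_{uv}\neq0$ for some $Z\in\mathcal Z$.
Once $\mathcal Z$ is fixed, we let $X_v$ be the set of $w$ such that $(v,w)$ is in the support, and $Y_v$ the set of $u$ such that $(u,v)$ is in the support.
By the definition of $\mathcal N$,
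\begin{equation}\label{eq:far}
    \text{if $w\in X_v\setminus\{v\}$, then $G$ has no path of length one or two from $w$ to $v$.}
\end{equation}

\begin{lemma}\label{lem:rows}
    Let $\mathcal Z$ be a subspace of $\mathcal N$ and let $v\in V$.
    Then $X_v$ is out-contracting at $v$, and the rows of index $v$ of the matrices in $\mathcal Z$ form a space of dimension at most $d^+(v)-b^+(X_v)$.
    Likewise, $Y_v$ is in-contracting at $v$, and the columns of index $v$ form a space of dimension at most $d^-(v)-b^-(Y_v)$.
\end{lemma}

\begin{proof}
    We only treat rows, and we may assume $X_v\neq\{v\}$.
    Let $v\in X'\subsetneq X_v$, and put $A=X_v\setminus X'$ and $B=X_v^+\setminus(X')^+$, so that
    \[
        b^+(X')-b^+(X_v)=|A|-|B|.
    \]
    Let $z$ be the row of index $v$ of some $Z\in\mathcal Z$, and let $y\in B$.
    As $y\notin N^+(v)$, we have $(ZM)_{vy}=0$.
    Moreover, $M_{uy}=0$ for all $u\in X'$.
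    Hence
    \begin{equation}\label{eq:row}
        \sum_{u\in A}z_uM_{uy}=0\qquad\text{for every $y\in B$.}
    \end{equation}

    We claim that $|A\cap C^-|>|C|$ for every nonempty $C\subseteq B$.
    Otherwise, take a minimal $C$ violating this.
    Then $|A\cap C^-|=|C|$: this follows from $B\subseteq A^+$ if $|C|=1$, and from minimality if $|C|>1$.
    By minimality and Hall's theorem, the submatrix of $M$ with rows $A\cap C^-$ and columns $C$ is invertible.
    Now~\eqref{eq:row} forces every such row $z$ to vanish on $A\cap C^-$, contrary to the definition of $X_v$.

    The claim gives $|A|>|B|$ when $B\neq\emptyset$, and this is clear when $B=\emptyset$.
    So $X_v$ is out-contracting.
    The claim and Hall's theorem also show that the $|B|$ equations~\eqref{eq:row} are independent.
    For $X'=\{v\}$, the row $z$ is supported on $A$, so it lies in a space of dimension $|A|-|B|=d^+(v)-b^+(X_v)$.
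\end{proof}

Call a reflexive relation $R$ on $V$ \emph{contracting} if it contains no pair $(u,v)$ such that $v\to u$ is an arc and if, for every $v$, the set $R_v=\{w:(v,w)\in R\}$ is out-contracting at $v$ and the set $R^v=\{u:(u,v)\in R\}$ is in-contracting at $v$.

\begin{lemma}\label{lem:square}
    If $R$ is contracting, then $R$ is antisymmetric and $R\circ R$ is contracting.
\end{lemma}

\begin{proof}
    Fix $v$, and write $X=R_v$ and $Y=R^v$.
    Let $X'=\{v\}\cup(X\setminus Y^-)$ and $Y'=\{v\}\cup(Y\setminus X^+)$.
    No arc goes from $X'$ to $Y$, and none goes from $X$ to $Y'$.
    Therefore
    \[
        \partial^+X'\subseteq(\partial^+X\setminus Y)\cup(\partial^-Y\cap X)
        \quad\text{and}\quad
        \partial^-Y'\subseteq(\partial^-Y\setminus X)\cup(\partial^+X\cap Y).
    \]
    Adding up, we get $b^+(X')+b^-(Y')\leq b^+(X)+b^-(Y)$.
    Since $X$ is out-contracting and $Y$ is in-contracting, this forces $X'=X$, that is, $X\cap Y^-=\{v\}$.
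    It follows that $R$ is antisymmetric.
    It also follows that no arc goes from $R_v$ to $R^v$, so $R\circ R$ contains the reverse of no arc.

    The function $b^+$ is submodular.
    So, for every set $W$ and every $u\in W$,
    \[
        b^+(W\cup R_u)\leq b^+(W)+b^+(R_u)-b^+(W\cap R_u)\leq b^+(W),
    \]
    and the last inequality is strict unless $R_u\subseteq W$.
    Start from a proper subset of $(R\circ R)_v$ containing $v$, add $R_v$, and then add the sets $R_u$ with $u\in R_v$ one after the other.
    We end at $(R\circ R)_v$, and $b^+$ has strictly decreased.
    Hence $(R\circ R)_v$ is out-contracting at $v$.
    The argument for $(R\circ R)^v$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
    Let $F$ consist exactly of the pairs at distance one or two, so that $|F|=e(G)+\sum_v d^{++}(v)$, and take $\mathcal Z=\mathcal N$.
    Its support is contracting by~\eqref{eq:far} and Lemma~\ref{lem:rows}.
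    By repeated use of Lemma~\ref{lem:square}, its transitive closure $\preceq$ is a contracting partial order.
    As $v\in X_v\subseteq U_v$, we have $b^+(U_v)\leq b^+(X_v)$.
    Lemmas~\ref{lem:kernel} and~\ref{lem:rows} now give
    \[
        \sum_{v\in V}\bigl(d^+(v)-d^{++}(v)\bigr)=2e(G)-|F|\leq\dim\mathcal N\leq\sum_{v\in V}\bigl(d^+(v)-b^+(U_v)\bigr).
    \]
    Counting by columns, and using $\sum_v d^-(v)=\sum_v d^+(v)$, gives the bound with $D_v$.
\end{proof}

We now look for a row or a column of small dimension.
Let $\mathcal Z$ be a nonzero subspace of $\mathcal N$.
Let $k^+$ be the minimum of $b^+$ over the nonempty sets contained in some $X_v\setminus\{v\}$, and let $k^-$ be the minimum of $b^-$ over the nonempty sets contained in some $Y_v\setminus\{v\}$.
Fix a vertex $s$ and a nonempty set $T\subseteq X_s\setminus\{s\}$ with $b^+(T)=k^+$.
The next lemma reduces the problem to the inside of $T$.

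\begin{lemma}\label{lem:outside}
    Every $v\in T$ satisfies $|\partial^-Y_v\setminus T|\geq|N^+(v)\setminus T|+k^--k^+$.
\end{lemma}

\begin{proof}
    Let $S=Y_v\setminus T^+$.
    This set avoids $v$, and it contains $s$ by~\eqref{eq:far}.
    Hence $b^-(S)\geq k^-$.
    No vertex of $T$ has an out-neighbor in $S$, so
    \[
        \partial^-S\subseteq(\partial^-Y_v\setminus T)\cup(\partial^+T\cap Y_v).
    \]
    Consequently,
    \[
        |\partial^-Y_v\setminus T|\geq k^--|\partial^+T\cap Y_v|=k^--k^++|\partial^+T\setminus Y_v|.
    \]
    By~\eqref{eq:far}, the vertex $v$ has no out-neighbor in $Y_v$.
    Thus $N^+(v)\setminus T\subseteq\partial^+T\setminus Y_v$.
\end{proof}

\begin{lemma}\label{lem:inside}
    If $G[T]$ is not blocked, or if $G$ is a tournament, then some $v\in T$ satisfies $|\partial^-Y_v\cap T|\geq|N^+(v)\cap T|$.
\end{lemma}

\begin{proof}
    A directed cycle of $G[T]$ through $v$ leaves $Y_v$ right after $v$, and has to enter it again.
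    It therefore meets $\partial^-Y_v\cap T$.
    This proves the first case.

    Suppose that $G$ is a tournament.
    Let $\sigma(v,w)$ be $1$ if $v\to w$, $-1$ if $w\to v$, and $0$ if $v=w$.
    Since $v$ has no out-neighbor in $Y_v$, and its in-neighbors outside $Y_v$ lie in $\partial^-Y_v$, it suffices to find $v\in T$ for which
    \[
        f(v)=\sum_{w\in T\setminus Y_v}\sigma(v,w)
    \]
    is at most zero.
    Let $q$ be a probability distribution supported in $T$ which maximizes $\sum_{w\in T}\log q(X_w)$.
    Then $q(X_w)>0$ for all $w\in T$.
    Moreover, the partial derivative $\sum_{w\in T\cap Y_u}1/q(X_w)$ takes the same value $\lambda$ at every $u$ with $q(u)>0$.
    For $v,w\in T$, put
    \[
        \tau(v,w)=\frac{1}{q(X_w)}\sum_{u\in X_w}q(u)\,\sigma(v,u).
    \]

    Suppose that $v\notin X_w$.
    If $v\to w$, then~\eqref{eq:far} shows that $v\to u$ for every $u\in X_w$, so $\tau(v,w)=1$.
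    Otherwise $\sigma(v,w)=-1$.
    In both cases, $\sigma(v,w)\leq\tau(v,w)$.
    On the other hand, $\sum_{v\in T\cap X_w}q(v)\tau(v,w)=0$, because $\sigma$ is skew-symmetric.
    As $w\notin Y_v$ is equivalent to $v\notin X_w$, we obtain
    \[
        \sum_{v\in T}q(v)f(v)\leq\sum_{w\in T}\sum_{v\in T}q(v)\,\tau(v,w)=\lambda\sum_{u,v\in T}q(u)q(v)\,\sigma(v,u)=0.
    \]
    Hence $f(v)\leq0$ for some $v\in T$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:thomasse} and~\ref{thm:triangle}]
    For Theorem~\ref{thm:thomasse}, let $F$ consist of the pairs at distance one or two.
    For Theorem~\ref{thm:triangle}, let $F$ consist of all pairs $(u,v)$ of distinct vertices such that $v\to u$ is not an arc.
    This is a valid choice since $G$ has no directed triangle, and it has size $n(n-1)-e(G)$.
    By Lemma~\ref{lem:kernel}, both theorems follow once we show that $\dim\mathcal N\leq\imb(G)$.

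    Let $\mathcal Z$ be a nonzero subspace of $\mathcal N$, and define $k^+$, $k^-$, $s$ and $T$ as above.
    The set $T$ avoids $s$, so it is a proper subset of $V$.
    With the second choice of $F$, the matrices in $\mathcal N$ are supported on arcs, so $T\subseteq N^+(s)$.
    Hence Lemma~\ref{lem:inside} applies under the hypothesis of either theorem.

    If $k^+\leq k^-$, then Lemmas~\ref{lem:outside} and~\ref{lem:inside} give a vertex $v\in T$ with $b^-(Y_v)\geq d^+(v)$.
    The columns of index $v$ in $\mathcal Z$ form a nonzero space, and by Lemma~\ref{lem:rows} its dimension is at most $d^-(v)-d^+(v)$.
    If $k^-<k^+$, the same argument in the reverse graph gives a vertex $v$ with $X_v\neq\{v\}$ and $b^+(X_v)\geq d^-(v)+1$.
    The rows of index $v$ then form a nonzero space of dimension at most $d^+(v)-d^-(v)-1$.

    Starting from $\mathcal Z=\mathcal N$, pass to the subspace on which this column or row vanishes, and repeat until $\mathcal Z=\{0\}$.
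    No column and no row is chosen twice.
    Therefore
    \[
        \dim\mathcal N\leq\sum_{v\in V}\max\{d^-(v)-d^+(v),0\}+\sum_{v\in V}\max\{d^+(v)-d^-(v)-1,0\}=\imb(G).\qedhere
    \]
\end{proof}

It remains to construct the counterexample.
In a transitive tournament, $2d^+-d^--d^{++}$ is positive on average but negative near the sink.
We arrange many such tournaments around a cycle, and delete arcs so as to move the surplus to where it is needed.

\begin{proof}[Proof of Theorem~\ref{thm:devos}]
    For $0\leq i\leq14$, let $x_i=\max\{9-i,0\}$ and $y_i=3\max\{i-9,0\}$.
    Then $\sum_i x_i=\sum_i y_i=45$ and $y_i-3x_i=3i-27$.
    Choose sequences $(\alpha_t)$ and $(\beta_t)$, indexed by $t\in\mathbb Z_{45}$, in which each $i$ occurs exactly $x_i$ and $y_i$ times, respectively.

    The vertex set is $\mathbb Z_g\times\mathbb Z_{45}\times\{0,\dots,14\}$.
    The $m=675$ vertices with first coordinate $\ell$ form the \emph{layer} $\ell$.
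    Put an arc from $(\ell,a,i)$ to $(\ell,a,j)$ whenever $i<j$, and all arcs from layer $\ell$ to layer $\ell+1$.
    Then, for all $\ell$, $a$ and $t$, delete the arc
    \[
        (\ell,a,\alpha_t)\to(\ell+1,a+t,\beta_t).
    \]
    The layers are acyclic, so every directed cycle visits all $g$ of them.

    The deleted arcs are distinct, so the vertex $v=(\ell,a,i)$ loses $x_i$ out-arcs and $y_i$ in-arcs.
    Its layer is transitive.
    Hence a vertex at distance two from $v$ either lies in layer $\ell+2$ or is the head of one of the $x_i$ deleted arcs.
    Thus
    \[
        d^+(v)=m+14-i-x_i,\qquad d^-(v)=m+i-y_i,\qquad d^{++}(v)\leq m+x_i,
    \]
    and so $2d^+(v)-d^-(v)-d^{++}(v)\geq28-3i+y_i-3x_i=1$.

    If $p$ satisfied $(\ast\ast)$, then summing both inequalities over all vertices would give
    \[
        \sum_{u}p(u)\bigl(d^-(u)+d^{++}(u)\bigr)\geq2\sum_{u}p(u)\,d^+(u),
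    \]
    which is impossible.
\end{proof}

\paragraph{AI statement.}
This note was written by an AI model. Its proofs have not been independently checked.

\end{document}
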